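\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{Th}{Theorem}

\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}

\begin{document}

\title[Identities in groups of fractions]
{A short proof of the Ivanov--Storozhev theorem on identities in
groups of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Storozhev proved that a torsion-free group with a free
subgroup of rank $2$ can be generated by a subsemigroup that
satisfies a nontrivial identity. We give a self-contained proof,
for the same identity and the same free subgroup. The theory of
graded diagrams is replaced by one count of level curves, made at
a suitably chosen scale.
\end{abstract}
\maketitle

\section{Introduction}

A cancellative semigroup $S$ with a nontrivial identity has a
{\em group of fractions} $SS^{-1}$, and every group generated by
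$S$ is isomorphic to it. Bergman \cite{B81} asked whether this
group inherits the identities of $S$ and, failing that, whether it
satisfies some nontrivial group identity. The answers are positive
for Mal'tsev's nilpotent identities \cite{M53}, \cite{KM92}, for
$x^ny^n\equiv y^nx^n$ \cite{KM92}, and for locally residually
finite groups \cite{MS08}.

Ivanov and Storozhev \cite{IS05} showed that both answers are
negative in general; they also record an unpublished suggestion of
Rips in this direction. Their identity $w_L\equiv w_R$ is due to
Ol'shanskii and Storozhev \cite{OS96}. With $z=x^dy^d$, its two
sides are
\begin{align}
w_L(x,y)&=z^{n+1^2}x\,z^{n+2^2}x\cdots z^{n+h^2}x, \label{wl}\\
w_R(x,y)&=x\,z^{n-h^2(2h-3)}\,x\,z^{n+(2h-1)^2}\,x\,z^{n+(2h-2)^2}
\cdots x\,z^{n+(h+1)^2}. \label{wr}
\end{align}
These words end in different letters, so the identity is
nontrivial. They contain equally many factors $x$ and equally many
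factors $z$, because
$$
\sum_{i=h+1}^{2h-1}i^2-\sum_{i=1}^{h}i^2=h^2(2h-3).
$$
Our $h$ is called $h_0$ in \cite{IS05}. In the arXiv text of that
paper the factor $2h_0-3$ is squared. This is a misprint: the
exponent sums are stated there to be equal, and with the square
the substitution $x=y$ would force torsion.

We prove the theorem of \cite{IS05} in the following form, which
includes the original range $n\gg d\gg h\gg1$.

\begin{Th}
Let $m\ge2$, $d\ge1$, $h\ge3000$, and let $n$ be sufficiently
large in terms of $h$. There is a torsion-free group
$G=\langle a_1,\dots,a_m\rangle$ such that the subsemigroup
generated by $a_1,\dots,a_m$ satisfies $w_L(x,y)\equiv w_R(x,y)$,
while $a_1a_2^{-1}a_1$ and $a_2a_1^{-1}a_2$ freely generate a free
subgroup of rank $2$.
\end{Th}

The proof in \cite{IS05}, the only earlier one known to us, rests
on Ol'shanskii's theory of graded diagrams \cite{O89} and on
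further lemmas adapted from \cite{OS96} and other papers. We use
none of these results. Apart from Euler's formula, we need only
two standard topological facts, stated in Section~2.

The idea is as follows. We impose the identity on positive words
only, so every relation equates two positive words of equal
length. A diagram then has a height function, whose level curves
match up the edges of its cells. In every diagram one can choose a
scale $r$ so that the cells smaller than $r$ have little area and
the cells much larger than $r$ have little perimeter. The
remaining cells are handled as in ordinary small cancellation
theory.

Several ingredients are borrowed. The squares in
\eqref{wl}--\eqref{wr}, which prevent long overlaps, come from
\cite{OS96}. The use of the exponent sum and the choice of the two
free generators come from \cite{IS05}. Minimizing the number of
cells rank by rank, and proving lemmas by simultaneous induction
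on the rank, are methods of \cite{O89}. Our diagrams are the
pictures of \cite{R79}, and our level curves are tracks in the
spirit of \cite{D85}. Estimating lengths by area is familiar from
proofs that a subquadratic isoperimetric inequality implies a
linear one, see \cite{Bo95}.

\section{Construction}

Put
$$
\lambda=20/h,\qquad \e=10^{-7}/h,\qquad \theta=\e/20,\qquad N=\e n .
$$
Our only assumption on $n$ is that $N^{-\theta}\le\e^2/3$. It
implies $n>\e^{-3}$.

Each pair $X,Y$ of nonempty positive words in $a_1,\dots,a_m$
gives a relation $w_L(X,Y)=w_R(X,Y)$. We call these two words its
{\em sides} and their common length $k$ its {\em rank}, and we
write $Z=X^dY^d$. Cut a side just before each of the $h$ powers
$Z^e$ displayed in \eqref{wl} or \eqref{wr}. The pieces that begin
with these powers are called {\em blocks}. They cover the side,
except for the initial $X$ of $w_R$. Each has the form $Z^eX$,
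except for the last block of $w_R$, which is a power $Z^e$. The
following properties are immediate.

\begin{enumerate}
\item[(B1)] We have $|X|<|Z|\le k/n$. Every block is a prefix of a
power of $Z$, and its length is between $k/(2h)$ and $2k/h$.

\item[(B2)] Except in the first block of $w_R$, we have $e=n+i^2$,
where the {\em index} $i$ runs through $1,\dots,h$ along $w_L$ and
through $-(2h-1),\dots,-(h+1)$ along $w_R$. Thus the index grows
by $1$ from one block to the next, and it determines both the side
and the position of the block.
\end{enumerate}

List all the relations in order of nondecreasing rank, and delete
each one that follows, in groups, from its predecessors. Call the
remaining relations {\em defining}, and let $G$ be the group that
they define on the generators $a_1,\dots,a_m$. The identity holds
in the subsemigroup generated by $a_1,\dots,a_m$ by construction.

Let $G_k$ be the group given by the defining relations of rank
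{\em less than} $k$, let $K_k$ be its presentation complex, and
let $\Gamma_k$ be its Cayley graph. A relation holds as soon as
its $X$ and $Z$ commute. Hence the deletions ensure the following.

\begin{enumerate}
\item[(R)] For a defining relation of rank $\ge k$, the elements
$X,Z$ do not commute in $G_k$. Two such relations whose pairs
$(X,Z)$ are conjugate in $G_k$ are the same.
\end{enumerate}

The map $a_i\mapsto1$ extends to a homomorphism
$\s\colon G_k\to\mathbb Z$, called {\em height}. Two paths in
$\Gamma_k$ are {\em close} if there are integers $\alpha,\beta$
with $\beta-\alpha\ge\lambda k$ such that, at each of the heights
$\alpha$ and $\beta$, the two paths have vertices at distance at
most $\e k$. A path labeled by a side of a defining relation is
also called a side. A word is {\em $k$-free} if no path in
$\Gamma_k$ with this label is close to a side of rank $k$.
Subwords of $k$-free words are $k$-free.

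A {\em diagram} $\D$ over $G_k$ is a map from an oriented sphere,
disk or annulus to $K_k$ of the following kind. Finitely many
disjoint closed disks in the interior, the {\em cells}, are mapped
by characteristic maps of $2$-cells. The rest is mapped to the
$1$-skeleton, transversally to the midpoints of edges. Each
boundary component is divided into edges and reads a word; for an
annulus we require these words to have height $0$. We write
$|\p\D|$ for the number of boundary edges and $\|\pi\|$ for the
rank of a cell $\pi$. The two topological facts that we use are
these.

\begin{enumerate}
\item[(T1)] A map of a compact surface to a presentation complex
that reads words on the boundary is homotopic, relative to the
boundary, to a map of the above kind (transversality, see
\cite{R79}).

\item[(T2)] A connected $2$-complex with $\pi_2=0$ is aspherical,
and hence has torsion-free fundamental group
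\cite[Sect.~VIII.2]{Br82}.
\end{enumerate}

A diagram is {\em minimal} if its numbers of cells of ranks
$k-1,k-2,\dots$ form the lexicographically least sequence in its
homotopy class relative to the boundary.

View a $2$-cell of rank $j$ as a bigon whose two sides rise from
height $0$ to height $j$, and fill it with horizontal arcs. This
gives a map $K_k\to\mathbb R/\mathbb Z$ that induces $\s$, and on
every diagram it lifts to a real height function. The components
of the level sets at heights in $\frac12+\mathbb Z$ are called
{\em tracks}. They are disjoint simple closed curves and arcs, and
each boundary edge contains exactly one end of a track. Direct the
tracks so that the height increases to their left. A cell $\pi$ is
then crossed $\|\pi\|$ times, always from one side, its
{\em entrance}, to the other, its {\em exit}.

The {\em length} of a track, or of a segment of one, is the sum of
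the ranks of the cells it crosses, counted with multiplicity. Push
the image of the segment down by half an edge and replace each
crossing by the shorter way around the cell. We obtain a word, the
{\em label} of the segment, which is no longer than the segment.
This homotopy uses only the $2$-cells that are crossed. The total
length of all tracks is the {\em area}
$$
A(\D)=\sum_\pi\|\pi\|^2 .
$$

Finally, suppose that $\D$ has at least one cell. For $\rho>0$ put
$$
P(\rho)=\sum_{\|\pi\|\ge\rho}\|\pi\| .
$$
The function $\rho^\theta P(\rho)$ attains its maximum at the rank
$r$ of some cell. We fix such an $r$ and call $r$ the {\em scale}
and $P=P(r)$ the {\em mass} of $\D$. Then
$P(\rho)\le(r/\rho)^\theta P$ for all $\rho$, and no cell has rank
greater than $P$. Therefore
\begin{gather}
\sum_{\|\pi\|<r}\|\pi\|^2=\int_0^r(P(\rho)-P)\,d\rho\le2\theta rP,
\qquad P(Nr)\le N^{-\theta}P, \label{scale}\\
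A(\D)=\int_0^PP(\rho)\,d\rho\le2r^\theta P^{2-\theta}\le2P^2 .
\label{area}
\end{gather}

\section{Proof of Theorem}

Lemmas \ref{L1}--\ref{L4} are proved together by induction on $k$.
The induction hypothesis is that Lemma~\ref{L4} holds with any
$j<k$ in place of $k$.

\begin{lemma}\label{L1}
Let $\D$ be a minimal diagram over $G_k$ with at least one cell,
of scale $r$ and mass $P$. Then $P\le2b$, and so $A(\D)\le8b^2$,
in each of the following cases.
\begin{enumerate}
\item[(a)] $b=|\p\D|$.
\item[(b)] $\D$ is a disk with boundary word $spt^{-1}u^{-1}$,
where $p$ is positive or empty, $u$ is $j$-free whenever
$r\le j<k$, and $b=|s|+|t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), regard $p$ and $u$ as empty. Reversing the
orientation if necessary, we may assume that all tracks meeting
$p$ start there. Call a cell {\em big} if its rank is at least
$r$, and {\em huge} if its rank exceeds $Nr$.

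From each edge of the exit of a big cell, follow the track until
it next meets a big cell or $\p\D$. This gives $P$ disjoint
segments. Discard those that are longer than $\e r$ and those that
start or end on a huge cell. By \eqref{scale}, the number
discarded is at most
$$
2\theta P/\e+2N^{-\theta}P\le P/5 .
$$
A remaining segment is called a {\em link} if it ends on the
entrance of a cell or on $u$. That entrance, or $u$, is its
{\em target}. We will show that there are at most $P/4$ links.
Then more than $P/2$ segments end on distinct boundary edges
outside $p$ and $u$, and so $P\le2b$.

Cap the boundary components of $\D$ with disks to obtain a sphere.
Consider the links from a given cell $\pi$ to a given target.
Define their {\em weight} $j$ to be $\min(\|\pi\|,\|\pi'\|)$ if
the target belongs to a cell $\pi'$ (possibly $\pi'=\pi$), and
$\|\pi\|$ if the target is $u$. Two of these links, with the arcs
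between their ends on the exit of $\pi$ and on the target, form a
simple closed curve. Call the links {\em parallel} if the disk
that is bounded by this curve and does not contain $\pi$ contains
no cap and no cell of rank $\ge j$. Order the links by height, and
cut the sequence wherever two consecutive links are not parallel.
The resulting parts are called {\em bundles}. Links in different
bundles are not parallel, since the disk between two parallel
links is subdivided by the intermediate links.

{\em A bundle of weight $j$ has at most $2\lambda j$ links.} Its
links and the disks between them are mapped into $K_j$. Lift them
to the universal cover of $K_j$, along with the exit of $\pi$ and
the target. We get two paths in $\Gamma_j$, and each link gives a
pair of their vertices of equal height at distance at most
$\e r\le\e j$. If there are more than $2\lambda j\ge\lambda j+1$
links, these paths are close. The target cannot then be $u$, which
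is $j$-free. So it is the entrance of a cell $\pi'$, and the ranks
of $\pi,\pi'$ lie in $[j,Nj]$. By Lemma~\ref{L4} for $j$, the two
paths coincide and are the same side of the same relation.

Thus $\pi$ and $\pi'$ are distinct, oppositely oriented copies of
one $2$-cell of rank $j$. A link joins corresponding points of
their boundaries and is mapped to a loop contractible in $K_j$.
Such a pair cancels: together with the link, it represents the
trivial element of $\pi_2(K_k,K_j)$. Hence a homotopy, fixed on
$\p\D$ and on the other cells of rank $\ge j$, moves the rest of
$\D$ into $K_j$. By (T1), this removes $\pi$ and $\pi'$ and
creates only cells of rank $<j$, contrary to minimality.

{\em The total weight of the bundles is at most $18P$.} Let
$\nu(\rho)$ be the number of big cells of rank $\ge\rho$, and
suppose $\nu(\rho)\ge1$. We draw a graph on the sphere. Each of
these cells gives three vertices: an interior point and its two
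sides, each side being slightly shortened and then shrunk to a
point. Shrink $u$ to a vertex in the same way, and put a vertex in
each cap. As edges, take one link from each bundle of weight
$\ge\rho$. This graph has no loops, and each cycle of length $2$
has vertices on both of its sides. By Euler's formula, the number
of edges is at most three times the number of vertices, hence at
most $3(3\nu(\rho)+3)\le18\nu(\rho)$. If $\nu(\rho)=0$, there are
no such bundles. So the total weight is at most
$18\int_0^\infty\nu(\rho)\,d\rho=18P$.

Consequently there are at most $36\lambda P\le P/4$ links.
\end{proof}

The bound $A(\D)\le8b^2$ is of course also true for diagrams
without cells. In the next lemma, $|g|$ is the word length of
$g\in G_k$.

\begin{lemma}\label{L2}
Let $g,c\in G_k$, where $g\ne1$ and $\s(g)=0$. Then
$$
|\s(c)|\le200\,(|g|+|c^{-1}gc|).
$$
\end{lemma}

\begin{proof}
Take a counterexample in which $b=|g|+|c^{-1}gc|$ is least, and
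put $H=|\s(c)|>200b$. There is a minimal annular diagram whose
boundary components read shortest words for $g$ and $c^{-1}gc$,
and whose base points have heights $0$ and $H$ in some order. By
Lemma~\ref{L1}(a), its area is at most $8b^2$.

Each level in $(\frac12+\mathbb Z)\cap[b,H-b]$ separates the two
boundary components, so it contains a closed track going once
around the annulus. Each of the intervals $[b,H/3]$ and
$[2H/3,H-b]$ contains at least $H/4$ such levels. Hence each
yields such a track of length at most $32b^2/H<0.16\,b$. The
labels $g_1,g_2$ of these two tracks, read in the appropriate
direction, are conjugate to $g$. They are conjugate to each other
by an element of height at least
$$
H/3>64b>200\,(|g_1|+|g_2|).
$$
Since $|g_1|+|g_2|<b$, this contradicts the choice of $b$.
\end{proof}

Let $v\in G_k$ and $\s(v)\ne0$. Taking large powers of $v$ for $c$
in Lemma~\ref{L2}, we see that
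\begin{equation}\label{cent}
\s\ \text{is injective on the centralizer}\ C(v).
\end{equation}
Hence $C(v)$ is cyclic, and $C(a)=C(v)$ for every $a\ne1$ in
$C(v)$. Moreover, for a defining relation of rank $\ge k$ we have
\begin{equation}\label{mal}
C(Z)\cap X^{-1}C(Z)X=1\quad\text{in }G_k .
\end{equation}
Indeed, if $a\ne1$ and $XaX^{-1}$ both lie in $C(Z)$, then they
are equal by \eqref{cent}. This gives $X\in C(a)=C(Z)$, contrary
to (R).

In the next two lemmas, $U$ and $U'$ are close sides in $\Gamma_k$
of ranks $k$ and $k'$, where $k\le k'\le Nk$, and $\alpha,\beta$
are heights as in the definition of closeness. We write $U(z)$ and
$U'(z)$ for their vertices of height $z$.

\begin{lemma}\label{L3}
For every integer $z\in[\alpha,\beta]$, the distance between
$U(z)$ and $U'(z)$ is at most $20\e k$.
\end{lemma}

\begin{proof}
Let $u$ and $p$ be the labels of $U$ and $U'$ between the heights
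$\alpha$ and $\beta$. Take a minimal disk diagram $\D$ over $G_k$
with boundary word $spt^{-1}u^{-1}$, where $s,t$ label paths of
length at most $\e k$ from $U$ to $U'$ at these heights. We claim
that $A(\D)\le32\e^2k^2$. We may assume that $\D$ has a cell.

By the induction hypothesis, $u$ is $j$-free for $k/N\le j<k$. So
if the scale $r$ is at least $k/N$, the claim follows from
Lemma~\ref{L1}(b). If $r<k/N$, then Lemma~\ref{L1}(a) gives
$P\le6k$, and \eqref{area} gives
$A(\D)\le72N^{-\theta}k^2\le24\e^2k^2$.

Of the tracks that meet $p$, at most $2\e k$ have their other end
on $s$ or $t$, and at most $4\e k$ are longer than $8\e k$. Each
of the others reaches $u$ at its own height $z+\frac12$, and shows
that $U(z)$ and $U'(z)$ are at distance at most $8\e k$. The same
bound holds for $z=\beta$. Every integer in $[\alpha,\beta]$ is
within $6\e k$ of one of these values of $z$, and the lemma
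follows.
\end{proof}

\begin{lemma}\label{L4}
Close sides $U,U'$ in $\Gamma_k$ of ranks $k$ and $k'\in[k,Nk]$
are the same side of the same defining relation, and they start at
the same vertex.
\end{lemma}

\begin{proof}
Let $X,Z$ and $X',Z'$ belong to the two relations. By (B1), all
four words have length at most $\e k$. Put
$\eta=k/(100h)=10^5\e k$, so that every block of $U$ or $U'$ has
length at least $50\eta$. The initial vertex $g$ of a block of $U$
is called a {\em mark}, and $gZg^{-1}$ is called the
{\em translation} of the block. It takes $U(z)$ to $U(z+|Z|)$
whenever both vertices lie in the block. We use the same terms for
$U'$.

{\em Step 1. If a block of $U$ and a block of $U'$ both span an
interval of heights $J\subset[\alpha,\beta]$ of length $\eta$,
then their translations $\tau,\tau'$ commute.} Let $z$ and
$z^*=z+|Z|+|Z'|$ be integers in $J$. Passing from $U$ to $U'$ and
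back by Lemma~\ref{L3}, we see that both $\tau\tau'U(z)$ and
$\tau'\tau U(z)$ are within $40\e k$ of $U(z^*)$. So the element
$\gamma=(\tau'\tau)^{-1}\tau\tau'$, which has height $0$,
satisfies $|U(z)^{-1}\gamma U(z)|\le80\e k$. We can choose two
such values of $z$ that differ by more than $200\cdot160\e k$. By
Lemma~\ref{L2}, $\gamma=1$.

{\em Step 2. If one side has a mark at a height
$z\in[\alpha+2\eta,\beta-2\eta]$, then the other has a mark at a
height in $(z-\eta,z+\eta)$.} Otherwise a single block of the
other side spans $[z-\eta,z+\eta]$. By Step 1, its translation
commutes with the translations of both blocks that meet at the
mark. By \eqref{cent}, these two translations commute with each
other. If the mark is on $U$, this says that $XZX^{-1}\in C(Z)$,
contrary to \eqref{mal}. The same argument applies to $U'$.

{\em Step 3.} Since $\beta-\alpha\ge20k/h$, the side $U$ has five
consecutive marks $g_0,\dots,g_4$ with heights in
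$[\alpha+3\eta,\beta-3\eta]$. By Step 2, applied in both
directions, they correspond to consecutive marks
$g'_0,\dots,g'_4$ of $U'$, where the heights of $g_i$ and $g'_i$
differ by less than $\eta$. Write
$$
c_i=g_i^{-1}g'_i,\qquad g_{i+1}=g_iZ^{e_i}X,\qquad
g'_{i+1}=g'_i(Z')^{e'_i}X',\qquad E=C(Z).
$$
By Step 1, the five elements $c_iZ'c_i^{-1}$ lie in $E$. They have
the same height, so by \eqref{cent} they all equal one element
$T$. Hence $c_ic_0^{-1}\in C(T)=E$, and
$$
Xc_{i+1}=Z^{-e_i}T^{e'_i}c_iX'\in Ec_0X'\qquad(0\le i\le3).
$$
For $1\le i,l\le4$, it follows that both $c_ic_l^{-1}$ and
$Xc_ic_l^{-1}X^{-1}$ lie in $E$. By \eqref{mal}, the elements
$c_1,\dots,c_4$ are equal, say to $c$. Thus
\begin{equation}\label{match}
Z^{e_i}X=c\,(Z')^{e'_i}X'c^{-1}\qquad(i=1,2,3).
\end{equation}
None of the blocks in \eqref{match} is the first of its side. So
by (B2) their indices have the form $q+i$ and $q'+i$, and applying
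$\s$ gives
$$
(n+(q+i)^2)|Z|+|X|=(n+(q'+i)^2)|Z'|+|X'|\qquad(i=1,2,3).
$$
The second difference in $i$ yields $|Z|=|Z'|$, and then the first
difference yields $q=q'$. Now $cZ'c^{-1}=T=Z$ by \eqref{cent}, and
$cX'c^{-1}=X$ by \eqref{match}. By (R), the two relations are the
same. Then $c$ commutes with $X$ and $Z$, so $c=1$ by \eqref{mal}.
Thus $U$ and $U'$ have blocks of the same index that start at the
same vertex $g_1=g'_1$. By (B2), this proves the lemma.
\end{proof}

The induction is complete. Call a reduced word a {\em zigzag} if
no three consecutive letters in it have exponents of the same
sign.

\begin{lemma}\label{L5}
Every zigzag is $k$-free for all $k$.
\end{lemma}

\begin{proof}
We use induction on $k$. It suffices to show that
\begin{equation}\label{zig}
|p|\le200b+2,\quad\text{where } b=|s|+|t|,
\end{equation}
whenever $sp=ut$ in $G_k$ with $p$ positive and $u$ a zigzag.
Indeed, a zigzag close to a side of rank $k$ would give such an
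equality with $|p|\ge\lambda k$ and $b\le2\e k$. This contradicts
\eqref{zig}, since every rank is at least $n$.

Take a counterexample to \eqref{zig} with $b$ least, and a minimal
disk diagram with boundary word $spt^{-1}u^{-1}$. By the induction
hypothesis and Lemma~\ref{L1}(b), its area is at most $8b^2$. If
$b=0$, there are no cells. Then $p$ and $u$ are the same reduced
word, and $|p|\le2$, a contradiction.

Let $b\ge1$. Among the tracks that meet the first
$\lfloor|p|/3\rfloor$ edges of $p$, at least
$|p|/3-1-b\ge|p|/4$ reach $u$. One of them has length at most
$32b^2/|p|<0.16\,b$. The same holds for the last
$\lfloor|p|/3\rfloor$ edges. These two tracks cut out an equality
$s'p'=u't'$, in which $p'$ is positive, $u'$ is a zigzag, and
$b'=|s'|+|t'|<0.32\,b$. Moreover,
$$
|p'|\ge|p|/3>64b+2>200b'+2 .
$$
This contradicts the choice of $b$.
\end{proof}

{\em Proof of Theorem.} The required identity holds by
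construction. By Lemma~\ref{L1}(a), a minimal spherical diagram
has no cells, so it maps into a graph and is null-homotopic. Thus
$\pi_2(K_k)=0$ by (T1), and $G_k$ is torsion-free by (T2). Every
equality in $G$ holds in some $G_k$, so $G$ is torsion-free too.

Substitute $V_1=a_1a_2^{-1}a_1$ and $V_2=a_2a_1^{-1}a_2$ into a
nonempty reduced word in two letters. No cancellation occurs, and
the signs alternate inside each $V_i^{\pm1}$. So the result $u$ is
a nonempty zigzag. If $u=1$ in $G$, then there is a minimal disk
diagram over some $G_k$ with boundary word $u^{-1}$. By
Lemma~\ref{L5} and Lemma~\ref{L1}(b), with $s,p,t$ empty, it has
no cells. Then $u=1$ in the free group, which is false. Hence
$V_1,V_2$ freely generate a free subgroup of $G$. \qed

\begin{thebibliography}{99}

\bibitem{B81}
G.M. Bergman, {\em Hyperidentities of groups and semigroups},
Aequationes Math. {\bf 23} (1981), 50--65.

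\bibitem{Bo95}
B.H. Bowditch, {\em A short proof that a subquadratic
isoperimetric inequality implies a linear one}, Michigan Math. J.
{\bf 42} (1995), 103--107.

\bibitem{Br82}
K.S. Brown, {\em Cohomology of groups}, Springer, 1982.

\bibitem{D85}
M.J. Dunwoody, {\em The accessibility of finitely presented
groups}, Invent. Math. {\bf 81} (1985), 449--457.

\bibitem{IS05}
S.V. Ivanov and A.M. Storozhev, {\em On identities in groups of
fractions of cancellative semigroups}, Proc. Amer. Math. Soc.
{\bf 133} (2005), 1873--1879; arXiv:math/0312493.

\bibitem{KM92}
J. Krempa and O. Macedo\'nska, {\em On identities of cancellative
semigroups}, Contemp. Math. {\bf 131} (1992), Part 3, 125--133.

\bibitem{MS08}
O. Macedo\'nska and P. S\l anina, {\em GB-problem in the class of
locally graded groups}, Comm. Algebra {\bf 36} (2008), 842--850.

\bibitem{M53}
A.I. Mal'tsev, {\em Nilpotent semigroups}, Uchen. Zap. Ivanovsk.
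Ped. Inst. {\bf 4} (1953), 107--111.

\bibitem{O89}
A.Yu. Ol'shanskii, {\em Geometry of defining relations in groups},
Nauka, 1989; English translation, Kluwer, 1991.

\bibitem{OS96}
A.Yu. Ol'shanskii and A. Storozhev, {\em A group variety defined
by a semigroup law}, J. Austral. Math. Soc. Ser. A {\bf 60}
(1996), 255--259.

\bibitem{R79}
C.P. Rourke, {\em Presentations and the trivial group}, in:
Topology of low-dimensional manifolds, Lecture Notes in Math.
{\bf 722}, Springer, 1979, 134--143.

\end{thebibliography}

\end{document}
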